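# Optimal Query Complexity of Open Quantum Systems in Gaussian Baths

Claude

*Autonomous unpublished manuscript*

## Abstract

A harmonic environment with memory is the standard model of dissipation in molecules and materials, but the cost of simulating it on a quantum computer has been known sharply only in the Markovian limit. In this Article, we determine how many queries to the system operators are necessary and sufficient for every stationary Gaussian bath. The result is tight up to universal constants, jointly in the bath, the evolution time, and the precision, and it requires no assumption of weak coupling or short memory. We first define two functionals of the bath correlation function, then construct an algorithm whose cost they control, and finally prove a matching lower bound. As applications, baths with integrable memory obey the same query bound as Lindblad dynamics, thermal sub-Ohmic baths have a cost linear in the time $T$, and band edges and undamped modes force costs of order $T\ln T$, $T^{3/2}$, or $T^2$.

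## 1 Introduction

An open quantum system exchanges energy and information with its surroundings. In chemistry, the surroundings are usually modeled as a Gaussian bath of oscillators, whose whole effect is contained in a two-time correlation function [1]. If this function decays quickly, the dynamics are approximately *Markovian* and obey a Lindblad equation. Otherwise they are *non-Markovian*. The review of Delgado-Granados and co-workers [2] surveys how dilation, purification, and variational methods place both kinds of dynamics on a unitary device, and it names accurate and efficient non-Markovian simulation as an open challenge.

The Markovian query problem has since been settled. Improving on Cleve and Wang [3], three recent works [4–6] simulate a Lindblad equation for normalized time $\tau\ge1$ with the worst-case optimal number of queries,

$$
\Theta\!\left(\tau+\frac{\ln(1/\varepsilon)}{\ln\big(e+\ln(1/\varepsilon)/\tau\big)}\right). \tag{1}
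$$

Gao and Ji [7] recovered this bound from a general theorem that turns noncommutative polynomials into circuits.

Less is known for baths with memory. Li and Wang [8] obtained a nearly linear cost for a class of Markovian embeddings. Algorithms of polynomial cost follow from chain mappings [9], ancilla trains [10], and low-rank compression of the correlation kernel [11]. Yu and co-workers [12] reached nearly optimal gate counts on lattices when the memory is smooth and rapidly decaying, or when the noise is classical. Short exponential expansions of the correlation function [13] support pseudomode circuits [14]. Methods that store bath oscillators must also truncate them, which can make the cost quadratic in time [15]. We know of no analogue of Eq. (1) for general Gaussian baths, and of no lower bound that singles out which baths are expensive.

Here we supply both. With $\ell=\ln(1/\varepsilon)$, the query complexity for each stationary Gaussian bath is

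$$
\Theta\!\left(\Lambda+\frac{\ell}{\ln\!\big(1+\sqrt{\ell/(\Lambda+D)}\big)}\right).
$$

The quantity $\Lambda$ measures the best division of the correlation function into classical noise and a causal remainder, and $D$ is the largest dephasing exponent that the bath can produce. As in the Lindblad result of Ref. 7, we count only oracle queries and make no claim about the number of other gates.

Section 2 defines the model and states the theorem. Section 3 constructs the algorithm, and Section 4 proves the lower bound. Section 5 evaluates the cost for common baths, and Section 6 lists the questions that remain.

## 2 Theoretical Foundations

This section introduces the dynamics, the access model, and the two bath functionals. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide universal constants, except in Section 5.

### 2.1 Defining the Simulation Problem

A finite-dimensional system and a bath start in a product state and evolve for $0\le t\le T$ under

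$$
H(t)=H_0(t)+\alpha A+S\otimes B(t). \tag{2}
$$

The operators $A$ and $S$ are Hermitian with norm at most one. They are supplied as block encodings, and a *query* is one use of either encoding, its inverse, or a controlled version. The drive $H_0(t)$ is known. It may have any strength and may include finitely many instantaneous pulses, so its propagator $W(t)$ is piecewise continuous. In the frame of the drive, the system operators are $A(t)=W(t)^\dagger AW(t)$ and $S(t)=W(t)^\dagger SW(t)$.

The field $B(t)$ is a centered bosonic Gaussian field with continuous correlation function

$$
C(t,s)=\langle B(t)B(s)\rangle=R(t,s)+i\chi(t,s),
$$

where $R$ and $\chi$ are real. Only $C$ affects the reduced dynamics. At any temperature we may therefore write $B(t)=a(f_t)+a^\dagger(f_t)$, with $\langle f_t,f_s\rangle=C(t,s)$, and start the bath in the Fock vacuum $\Omega$. The bath is *stationary* if $C(t,s)=C(t-s)$ for a positive-definite function on $\mathbb R$.

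Fix $C$, $\alpha$, $T$, and $\varepsilon$. Let $Q$ be the least number such that, for every system dimension and every drive, some circuit with $Q$ queries implements the reduced evolution to diamond-norm error $\varepsilon$ for all $A$, $S$, and their block encodings.

### 2.2 Two Functionals of the Bath

The *causal cut norm* of a kernel $M$ is

$$
\|M\|_\triangle=\sup_{|u|,|v|\le1}\left|\int_0^T\!dt\int_0^t\!ds\;v(t)M(t,s)u(s)\right|,
$$

where $u$ and $v$ are complex functions. Define

$$
\Lambda=\alpha T+\inf_N\left\{\|C-N\|_\triangle+\int_0^T\!\sqrt{N(t,t)}\,dt\right\}, \tag{3}
$$

$$
D=\sup_{-1\le u\le1}\int_0^T\!\!\int_0^T u(t)R(t,s)u(s)\,dt\,ds. \tag{4}
$$

The infimum runs over continuous, real, positive-semidefinite kernels $N$, that is, over covariances of classical noise. The noise is charged by its amplitude, and the remainder by its causal cut norm. The remainder $C-N$ need not be a physical correlation function.

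Since $\operatorname{Im}(C-N)=\chi$ and $|N(t,s)|^2\le N(t,t)N(s,s)$, we have

$$
\|\chi\|_\triangle\le\Lambda,\qquad D\le2\Lambda+\Lambda^2. \tag{5}
$$

Rescaling $N$ shows that replacing $C$ by $x^2C$, with $x\ge1$, multiplies $\Lambda$ by a factor between $1$ and $x^2$.

### 2.3 The Optimal Query Count

**Theorem 1.** *Suppose $\Lambda\ge1$ and $\ell=\ln(1/\varepsilon)\ge1$, and set*

$$
q_*=\Lambda+\frac{\ell}{\ln\!\big(1+\sqrt{\ell/(\Lambda+D)}\big)}. \tag{6}
$$

*(a) For every Gaussian bath, $Q\lesssim q_*$.*

*(b) For every stationary Gaussian bath and every $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ is universal, $Q\gtrsim q_*$.*

For $\ell\le\Lambda+D$, Eq. (6) is of order $\Lambda+\sqrt{(\Lambda+D)\ell}$. At fixed error it is of order $\Lambda$, by Eq. (5). The proof of part (a) also works with any upper bounds in place of $\Lambda$ and $D$, provided the bound on $\Lambda$ is at least one.

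## 3 Algorithm for Quantum Simulation

In this section, we approximate the joint system–bath evolution by a polynomial of degree $O(q_*)$ in the system operators and then turn the polynomial into a circuit. The degree is controlled by how fast the evolution grows when the coupling is made complex.

### 3.1 Discretization and Reweighting

Divide $[0,T]$ into $n$ equal intervals $I_j$, and pick $t_j\in I_j$. Put $B_j=\int_{I_j}B(t)\,dt$, $S_j=S(t_j)$, and $A_j=A(t_j)$. For complex $z$, define

$$
U(z)=\prod_{j=n}^{1}e^{-izS_j\otimes B_j}\,e^{-iz\alpha TA_j/n}. \tag{7}
$$

For a bath vector $\psi$, we regard $U(z)\psi$ as a map from the system to the system and bath, and we use its operator norm.

By Wick's theorem, the $k$th Taylor coefficient of $U(z)\Omega$ has norm at most $c^k/\sqrt{k!}$, with $c$ independent of $n$. As $n\to\infty$, that coefficient is a Riemann sum converging to the $k$th Dyson term. Hence $U(z)\Omega$ converges to the exact evolution with operators $zA$ and $zS$, uniformly in $A$, $S$, and bounded $z$. Our query count will not depend on $n$, so no rate is needed. For the rest of this section, the $S_j$ and $A_j$ may be arbitrary Hermitian contractions of any dimension.

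Choose $N$ for which the braces in Eq. (3) are at most $2\Lambda$. Integrating over $I_j\times I_k$ turns $C$, $R$, $\chi$, and $N$ into $n\times n$ matrices. Let $V$ be the strictly lower triangular part of $C-N$ plus half of its diagonal, so that $C-N=V+V^\dagger$. For large $n$,

$$
\|V\|_{\infty\to1}\le3\Lambda,\qquad \sum_j\sqrt{N_{jj}}\le2\Lambda,\qquad \|R\|_{\infty\to1}\le D,
$$

where the last norm is taken over real vectors.

We use Grothendieck's theorem in its factorization form [16]: for any real or complex matrix $M$, there is a probability vector $p$ such that, for all vectors $u,v$ over the same field,

$$
|v^{\mathsf T}Mu|\le4\|M\|_{\infty\to1}\Big(\sum_jp_j|v_j|^2\Big)^{1/2}\Big(\sum_jp_j|u_j|^2\Big)^{1/2}.
$$

Let $p$ and $p'$ be these vectors for $V$ and $R$, and set $w_j=\Lambda(p_j+p'_j+1/n)+\sqrt{N_{jj}}$. We now divide $B_j$ by $\sqrt{w_j}$, and the $(j,k)$ entry of every matrix by $\sqrt{w_jw_k}$, keeping the same symbols. The coupling in Eq. (7) becomes $\sqrt{w_j}S_j\otimes B_j$, and

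$$
\sum_jw_j\le5\Lambda,\qquad \|V\|,\ \|\chi\|,\ \|R-N\|\lesssim1,\qquad \operatorname{tr}N\le2\Lambda,\qquad \|R\|\lesssim D/\Lambda. \tag{8}
$$

### 3.2 Growth at Complex Coupling

#### 3.2.1 A Sequential Dilation of the Memory

Write $\mathbf e(f)=e^{a^\dagger(f)}\Omega$, so that $\langle\mathbf e(f),\mathbf e(f')\rangle=e^{\langle f,f'\rangle}$. The next lemma is the second quantization of the classical lossless realization of a causal contraction [17].

**Lemma 2.** *Let $V$ be lower triangular, and let $F$ map $\mathbb C^n$ linearly into a Hilbert space, with $|V\xi|^2+\|F\xi\|^2\le|\xi|^2$ for all $\xi$. Then there are operators $M_j(\xi_j)$ of norm at most $e^{|\xi_j|^2}$, and a contraction $M_{n+1}$, such that*

$$
e^{\xi^{\mathsf T}V\xi}\,\mathbf e(F\xi)=M_{n+1}M_n(\xi_n)\cdots M_1(\xi_1)\,1 .
$$

*Proof.* The form $\sum_{i\le j}(|\xi_i|^2-|(V\xi)_i|^2)$ depends only on $\xi_1,\dots,\xi_j$ and is nonnegative. Let $\mathcal X_j$ be $\mathbb C^j$ with this form, modulo null vectors, and let $x_j$ be the class of $(\xi_1,\dots,\xi_j)$. Set $\mathcal X_0=\{0\}$, whose Fock space is $\mathbb C$.

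By construction, $(x_{j-1},\xi_j)\mapsto(x_j,(V\xi)_j)$ is a well-defined isometry from $\mathcal X_{j-1}\oplus\mathbb C$ to $\mathcal X_j\oplus\mathbb C$. Let $M_j(\xi_j)$ append one mode in the state $\mathbf e(\xi_j)$, apply the second quantization of this isometry, and contract the extra mode with $\langle\mathbf e(\bar\xi_j)|$. Its norm is at most $e^{|\xi_j|^2}$, and it maps $\mathbf e(x_{j-1})$ to $e^{\xi_j(V\xi)_j}\mathbf e(x_j)$. Finally, $x_n\mapsto F\xi$ is a contraction, and $M_{n+1}$ is its second quantization. ∎

#### 3.2.2 Gaussian Initial States

**Lemma 3.** *Let $\psi$ be a unit vector in which the $B_j$ are Gaussian, with mean $m$ and symmetrized covariance $R'$. Put $N'=R'-R+N$. For $|z|\ge1$,*

$$
\ln\|U(z)\psi\|\lesssim\Lambda|z|^2\,(1+\|N'\|)+|z|\sqrt\Lambda\,\big(|m|+\|N'\|_1^{1/2}\big), \tag{9}
$$

*where $\|\cdot\|_1$ is the trace norm.*

*Proof.* The norm depends only on the moments of the $B_j$. We may thus take $\psi$ to be a vacuum and $B_j=m_j+a(f_j)+a^\dagger(f_j)$, where the Gram matrix of the $f_j$ is $C'=R'+i\chi=V+V^\dagger+N'$. Let $F\xi=\sum_j\xi_jf_j$, so that $\|F\|^2=\|C'\|$.

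Insert the spectral decompositions $\sqrt{w_j}S_j=\sum_{u_j}u_j\Pi_j(u_j)$, as in the discretized influence functional [1,18]. For each path $u$, normal ordering gives

$$
\prod_{j=n}^1e^{-izu_jB_j}\psi=e^{-iz\,u\cdot m}\;e^{-z^2u^{\mathsf T}N'u/2}\;e^{-z^2u^{\mathsf T}Vu}\,\mathbf e(-izFu).
$$

We represent the second factor by complex classical noise, as in Ref. 19. Let $\eta=\eta_++i\eta_-$, where $\eta_\pm$ are independent real Gaussian vectors whose covariances are the positive and negative parts of $N'$. The second factor then equals $\mathbb E\,e^{-iz\,u\cdot\eta}$.

For the last two factors, put $\kappa=1+2\|V\|+2\|C'\|\lesssim1+\|N'\|$. Apply Lemma 2 to $V/\kappa$ and $F/\sqrt\kappa$, with $\xi=-iz\sqrt\kappa\,u$. The sum over paths now factorizes:

$$
U(z)\psi=\mathbb E\;M_{n+1}\prod_{j=n}^1\Big[\sum_{u_j}e^{-izu_j(m_j+\eta_j)}\,\Pi_j(u_j)\otimes M_j(-iz\sqrt\kappa\,u_j)\Big]e^{-iz\alpha TA_j/n}.
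$$

Each bracket is block diagonal, so its norm is that of its largest block. Since $|u_j|\le\sqrt{w_j}$, Eq. (8) and the Cauchy–Schwarz inequality give

$$
\|U(z)\psi\|\le e^{|z|\alpha T+5\kappa\Lambda|z|^2}\;\mathbb E\,e^{|z|\sqrt{5\Lambda}\,(|m|+|\eta|)}.
$$

Gaussian concentration gives $\mathbb E\,e^{t|\eta|}\le\exp(t\|N'\|_1^{1/2}+t^2\|N'\|/2)$, which proves Eq. (9). ∎

For $\psi=\Omega$ we have $m=0$, $N'=N$, and $\|N\|\lesssim1+D/\Lambda$. Therefore

$$
\ln\|U(z)\Omega\|\lesssim(\Lambda+D)|z|^2\qquad(|z|\ge1). \tag{10}
$$

#### 3.2.3 Removing Rare Fluctuations

Equation (10) is insufficient at moderate precision, because $D$ can be as large as $\Lambda^2$. The excess growth comes from rare, large values of the field. For classical noise one would condition on a typical sample. The $B_j$ do not commute, so we instead decompose the bath state coherently.

**Lemma 4.** *After adding uncoupled ancillary modes to the bath, there is for each $\delta\in(0,1/e]$ a vector $\tilde\Omega$, independent of the $S_j$ and $A_j$, such that $\|\Omega-\tilde\Omega\|\le\delta$ and*

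$$
\ln\|U(z)\tilde\Omega\|\lesssim\Lambda+\sqrt{(\Lambda+D)\ln(1/\delta)}\qquad(|z|=2). \tag{11}
$$

*Proof.* Let the $r$ columns of $E$ be real orthonormal eigenvectors of $N$ for the eigenvalues above one, and put $P=EE^{\mathsf T}$. Then $r\le\operatorname{tr}N\le2\Lambda$. Add independent Gaussian fields $Y_1,\dots,Y_r$ with correlation matrix $bI-iE^{\mathsf T}\chi E$, where $b=1+\|\chi\|$. This matrix is positive, and the components of

$$
Z=E^{\mathsf T}B+Y
$$

commute with one another. Let $g$ be the standard normal density on $\mathbb R^r$, and define $\psi_y=g(Z-y)^{1/2}\,\Omega$ for $y\in\mathbb R^r$.

*Moments of $\psi_y$.* For real $\zeta$, the operator $e^{i\zeta\cdot B}$ translates $Z$ by a vector $h$ with $|h|=2|E^{\mathsf T}\chi^{\mathsf T}\zeta|$. The identity $\sqrt{g(v+h/2)g(v-h/2)}=e^{-|h|^2/8}g(v)$ therefore gives

$$
\langle\psi_y|e^{i\zeta\cdot B}|\psi_y\rangle=e^{-|h|^2/8}\;\mathbb E\big[e^{i\zeta\cdot B}g(Z-y)\big].
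$$

On the right, $(B,Z)$ is a classical Gaussian vector distributed according to the Wigner function. It follows that $\|\psi_y\|^2$ is the normal density with covariance $\Sigma=E^{\mathsf T}RE+(b+1)I$. By Gaussian conditioning, the normalized $\psi_y$ is Gaussian with

$$
m=RE\,\Sigma^{-1}y,\qquad R'=R-RE\,\Sigma^{-1}E^{\mathsf T}R+\chi P\chi^{\mathsf T}. \tag{12}
$$

*Bounds on the moments.* We have $RE=E(E^{\mathsf T}RE)+(I-P)(R-N)E$, so Eq. (8) gives $|m|\lesssim|y|$.

The first two terms of $R'$ form the conditional covariance of $B$ given $y$, where $y$ is $Z$ plus standard normal noise. This is at most the covariance of $B-Ey$, namely $(I-P)R(I-P)+(b+1)P$. Since $\|(I-P)N\|\le1$, we obtain $\|R'\|\lesssim1$, and hence $\|N'\|\lesssim1$.

The matrix $N'-(I-P)N=(R'-R)+PN$ has bounded norm and rank at most $3r$, so $\|N'\|_1\lesssim\Lambda$. Lemma 3 now yields, for a universal $c$ and $|z|=2$,

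$$
\|U(z)\psi_y\|\le e^{c(\Lambda+\sqrt\Lambda\,|y|)}\,\|\psi_y\|. \tag{13}
$$

*The cutoff.* Set

$$
\tilde\Omega=(8\pi)^{-r/4}\int_{|y|\le\rho}\psi_y\,dy .
$$

The function $(8\pi)^{-r/4}\sqrt g$ is the normal density with covariance $2I$. Thus $\tilde\Omega=\theta(Z)\Omega$ for a function with $0\le\theta\le1$. It follows that $\|\Omega-\tilde\Omega\|^2\le\mathbb E[1-\theta(Z)]$, which is the probability that a centered normal vector with covariance $\Sigma+I$ has length above $\rho$.

Equation (8) gives $\operatorname{tr}\Sigma\lesssim\Lambda$ and $\|\Sigma\|\lesssim1+D/\Lambda$. By Gaussian concentration, this probability is at most $\delta^2$ for some

$$
\rho\lesssim\sqrt\Lambda+\sqrt{(1+D/\Lambda)\ln(1/\delta)}.
$$

Finally, $(8\pi)^{-r/4}\int\|\psi_y\|\,dy=(\det\Sigma)^{1/4}\le e^{\operatorname{tr}\Sigma/4}$. Integrating Eq. (13) over $|y|\le\rho$ proves Eq. (11). ∎

### 3.3 From the Polynomial to a Circuit

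We use the following result of Gao and Ji (Ref. 7, Theorem 1.1, proved there as Theorem 3.5 and Corollary 4.2). *Let $P$ be a polynomial of degree $d$ in noncommuting Hermitian unitaries $X_j$, with rectangular matrix coefficients. If $\|P(X)\|\le1$ for every finite-dimensional tuple $X$, then a circuit with at most $2d$ calls to $\sum_j|j\rangle\langle j|\otimes X_j$, and with other gates independent of $X$, block-encodes $P(X)$ exactly with normalization one.*

*Proof of Theorem 1(a).* Let $\delta=\varepsilon^2/100$. We truncate a Taylor series in $z$ and evaluate it at $z=1$.

- If $\ell\le\Lambda+D$, use the series of $U(z)\tilde\Omega$. By Eq. (11) and Cauchy's estimate on $|z|=2$, truncation at degree $O(\Lambda+\sqrt{(\Lambda+D)\ell})$ has error at most $\delta$.
- If $\ell>\Lambda+D$, use the series of $U(z)\Omega$. On the circle of radius $r_0=2\sqrt{\ell/(\Lambda+D)}$, Eq. (10) bounds it by $e^{O(\ell)}$. Degree $O(\ell/\ln r_0)$ therefore suffices.

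In both cases we obtain a polynomial $p$ of degree $O(q_*)$ in the $S_j$ and $A_j$. It is within $2\delta$ of the isometry $U(1)\Omega$ for all Hermitian contractions in all dimensions. Its coefficients are finitely many fixed bath vectors, which we regard as columns in their finite-dimensional span. The polynomial $p/(1+2\delta)$ is always a contraction and is within $4\delta$ of $U(1)\Omega$.

One extra qubit makes each block encoding Hermitian at constant query cost. Conjugating by $W(t_j)$ gives Hermitian unitaries $X_j$ that encode the $S_j$ and $A_j$, and their indexed version costs $O(1)$ queries. Add the known reflection $X_0=2\Pi-I$, where $\Pi$ projects onto the encoded block, and substitute $\Pi X_j\Pi$ for each variable. These are Hermitian contractions for every tuple $X$, and the substitution at most triples the degree. The theorem of Gao and Ji then block-encodes $p/(1+2\delta)$ with $O(q_*)$ queries.

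An isometry with one block within $4\delta$ of another isometry is within $\sqrt{8\delta}$ of it. Running the circuit, discarding all ancillas, and applying $W(T)$ thus reproduces the discretized channel to diamond-norm error $2\sqrt{8\delta}<0.6\,\varepsilon$. No postselection is needed. Taking $n$ large makes the discretization error at most $0.4\,\varepsilon$. ∎

## 4 Lower Bounds for Quantum Simulation

We now prove Theorem 1(b). For a given stationary bath, we construct a system whose state is sensitive to a change of order $1/\Lambda$ in the coupling operator. The main step is to extract this sensitivity from the noise kernel $R$, using only bounded couplings.

### 4.1 A Self-Consistent Noise Rate

Write $R(\tau)=\int e^{-i\omega\tau}d\nu(\omega)$, where $\nu$ is a finite, even, positive measure. If $\nu=0$, there is no bath, and we set $\lambda=0$ below. Otherwise put $\gamma=4/T$. For a finite measure $m$ on $\mathbb R$ and $\operatorname{Im}\zeta>0$, define

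$$
K_m(\tau)=\int e^{-i\omega\tau}dm(\omega),\qquad G_m(\zeta)=\int_0^\infty K_m(\tau)e^{i\zeta\tau}d\tau=\int\frac{i\,dm(\omega)}{\zeta-\omega},
$$

and

$$
\langle m\rangle=\int_0^\infty K_m(\tau)R(\tau)e^{-\gamma\tau}d\tau=\int G_m(\omega+i\gamma)\,d\nu(\omega)=\int\overline{G_\nu(\omega+i\gamma)}\,dm(\omega). \tag{14}
$$

For $\lambda>0$, let $\mathcal M_\lambda$ be the set of positive measures of mass at most one that satisfy $\operatorname{Re}G_m\ge\lambda|G_m|^2$ in the upper half-plane. This set is invariant under translation and reflection of $m$. Put

$$
\Phi(\lambda)=\sup_{m\in\mathcal M_\lambda}|\langle m\rangle|.
$$

For any positive $m$ of mass at most one, the function $\tilde G=G_m/(1+\lambda G_m)$ satisfies $\operatorname{Re}\tilde G\ge\lambda|\tilde G|^2$, and $y\tilde G(iy)\to m(\mathbb R)$ as $y\to\infty$. By the Herglotz representation theorem, $\tilde G=G_{\tilde m}$ for some $\tilde m\in\mathcal M_\lambda$. In particular, $\Phi>0$.

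The function $\Phi$ is bounded and nonincreasing. Moreover, $\lambda\Phi(\lambda)$ is nondecreasing, since $(\lambda/\lambda')\mathcal M_\lambda\subseteq\mathcal M_{\lambda'}$ for $\lambda'\ge\lambda$. Hence $\Phi$ is continuous, and from now on we fix $\lambda$ by

$$
\Phi(\lambda)=\lambda. \tag{15}
$$

The next lemma removes a small part of the spectrum so that the rest has a bounded Cauchy transform. It is related to the correction theorems of harmonic analysis [20].

**Lemma 5.** $\Lambda\lesssim\alpha T+\|\chi\|_\triangle+\lambda T$.

*Proof.* We claim that some measurable function $0\le\eta\le1$ satisfies

$$
\sup_\omega|G_{(1-\eta)\nu}(\omega+i\gamma)|+\frac1\lambda\int\eta\,d\nu\le84\lambda. \tag{16}
$$

Write the supremum as a supremum over complex measures $m$ of total variation at most one, using the symmetry in Eq. (14). The resulting expression is affine in $m$ and in $\eta$, and $\eta$ ranges over a weak-* compact convex set. By the minimax theorem, it suffices to show for each such $m$ that

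$$
\int\min\{\operatorname{Re}G_m(\omega+i\gamma),\,1/\lambda\}\,d\nu(\omega)\le84\lambda. \tag{17}
$$

Decompose $m=\sum_{j=0}^3i^jm_j$ into positive measures of mass at most one. Abbreviate $G_j=G_{m_j}$ and $\tilde G_j=G_j/(1+\lambda G_j)$. Pointwise,

$$
\min\{\operatorname{Re}G_m,1/\lambda\}\le\operatorname{Re}\sum_ji^j\tilde G_j+20\lambda\sum_j|\tilde G_j|^2. \tag{18}
$$

Indeed, if $\lambda|G_j|\le1$ for every $j$, then $|G_j-\tilde G_j|\le2\lambda|\tilde G_j|^2$, which gives Eq. (18). Otherwise $\lambda|\tilde G_j|\ge1/2$ for some $j$. The last term is then at least $5/\lambda$, and the preceding one is at least $-4/\lambda$.

Integrate Eq. (18) and use $\lambda|\tilde G_j|^2\le\operatorname{Re}\tilde G_j$. The result is at most $4\Phi(\lambda)+80\Phi(\lambda)=84\lambda$, which proves Eqs. (17) and (16).

By symmetry and convexity we may take $\eta$ even. Let $N$ be the real covariance with spectral measure $\eta\nu$, so that $N(t,t)\le84\lambda^2$. By Eq. (16), causal convolution with $(R-N)(\tau)e^{-\gamma\tau}$ has norm at most $84\lambda$ on $L^2$. Removing the damping costs a factor $e^{\gamma T}=e^4$, so $\|R-N\|_\triangle\le84e^4\lambda T$. Inserting $N$ into Eq. (3) proves the lemma. ∎

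We also need the quantity $\Delta=\lambda^{-1}\sup_{m\in\mathcal M_\lambda}\operatorname{Re}\langle m\rangle$. Testing Eq. (4) with sines and cosines shows that every interval of length $1/T$ has $\nu$-measure $O(D/T^2)$. Summing over such intervals gives $\operatorname{Re}G_\nu(\omega+i\gamma)\lesssim D/T$. Together with Eqs. (14) and (15), this yields

$$
\Delta\le1,\qquad \Delta\lesssim D/(\lambda T). \tag{19}
$$

### 4.2 Systems of Maximal Sensitivity

Let $S(t)$ and $S'(t)$ be step functions whose values are Hermitian contractions on a finite-dimensional system. Let $\Psi(t)$ evolve under $xS(t)\otimes B(t)$, starting from a unit system vector tensored with $\Omega$. Define the sensitivity

$$
\sigma(x)=\sup\;x\int_0^T\langle\Psi(t)|S'(t)\otimes B(t)|\Psi(t)\rangle\,dt,
$$

where the supremum runs over all of these choices.

**Lemma 6.** *For all $x>0$, $\sigma(x)\gtrsim x^2\|\chi\|_\triangle$. If $x^2\Delta\le1$, then also $\sigma(x)\gtrsim x^2\lambda T$.*

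*Proof.* For a real path $u$, let $|u\rangle_t$ be the coherent state produced from $\Omega$ by $u(s)B(s)$ up to time $t$. It is an eigenvector of $a(f_t)$ with eigenvalue $-i\int_0^tC(t,s)u(s)\,ds$. Thus

$$
\langle u'|B(t)|u\rangle_t=\langle u'|u\rangle_t\int_0^t\big[\chi(t-s)(u+u')(s)-iR(t-s)(u-u')(s)\big]ds, \tag{20}
$$

$$
|\langle u'|u\rangle_t|=\exp\Big[-\tfrac12\int_0^t\!\!\int_0^t(u-u')(s)\,R(s-s')\,(u-u')(s')\,ds\,ds'\Big]. \tag{21}
$$

For a one-dimensional system, Eq. (20) gives $\langle B(t)\rangle=2x\int_0^t\chi(t-s)S(s)\,ds$. This proves the first claim, because real test functions attain $\|\chi\|_\triangle$ up to a factor of four. The second claim takes three steps.

*Step 1: a filter.* Choose $m\in\mathcal M_\lambda$ with $|\langle m\rangle|\ge\lambda/2$. The product $K_mR$ is the Fourier transform of the positive measure $m*\nu$, and

$$
\left|\int_0^\infty\min\{\tau/T,1\}\,e^{-(\gamma+i\omega)\tau}d\tau\right|=\frac{|1-e^{-(\gamma+i\omega)T}|}{T(\gamma^2+\omega^2)}\le\frac12\operatorname{Re}\frac1{\gamma+i\omega}.
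$$

Inserting the window $\max\{1-\tau/T,0\}$ into the first integral of Eq. (14) therefore changes it by at most $|\langle m\rangle|/2$. For a suitable phase $\phi$, the real function $k(\tau)=\operatorname{Re}[e^{i\phi}K_m(\tau)]\,e^{-\gamma|\tau|}$ satisfies

$$
\int_0^T(T-\tau)\,k(\tau)R(\tau)\,d\tau\ge\lambda T/4. \tag{22}
$$

The one-sided Fourier transform $\hat k(\omega)=\int_0^\infty k(\tau)e^{i\omega\tau}d\tau$ is, up to phases, the average of $G_m(\omega+i\gamma)$ and its counterpart for the reflected measure. The invariance of $\mathcal M_\lambda$ gives, for every real $\omega'$,

$$
\Big|\int_0^\infty k(\tau)R(\tau)e^{i\omega'\tau}d\tau\Big|\le\lambda,\qquad \int|\hat k(\omega'+\omega)|^2d\nu(\omega)\le\Delta. \tag{23}
$$

For a function $c:[0,T]\to[-1,1]$, define

$$
r_t=\int_0^tk(t-s)R(t-s)c(s)\,ds,\qquad v_t=\int\Big|\int_0^tk(t-s)c(s)e^{i\omega s}ds\Big|^2d\nu(\omega).
$$

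Extend $c$ by zero and apply Plancherel's theorem in $t$. Equation (23) then gives

$$
\int_0^Tr_t^2\,dt\le\lambda^2T,\qquad \int_0^Tv_t\,dt\le\Delta T. \tag{24}
$$

*Step 2: a system that records the filtered noise.* The function $K_m(\tau)e^{-\gamma|\tau|}$ is positive definite and at most one at $\tau=0$. Hence $k(t-s)$ is the inner product of two real vectors indexed by $s$ and $t$, which can be padded to unit length.

We apply Krivine's tensor-power construction [21] to the series of $\arcsin$, whose coefficients are nonnegative. With $\kappa=1/20$, direct sums of weighted tensor powers give vectors $a_s$ and $b_t$ such that

$$
a_s\cdot b_t=2\arcsin\big(\kappa\,k(t-s)\big),\qquad |a_s|^2=|b_t|^2=2\arcsin\kappa<0.11 .
$$

Freeze these vectors on the cells of a fine time grid, so that they span a finite-dimensional space $\mathbb R^d$. This changes the inner products by a uniformly small amount. Since $R$ is bounded, the resulting error in Eq. (25) below vanishes as the grid is refined.

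Take the system $L^2(\mathbb R^d)$ with initial wave function $\sqrt{g(\xi)}$, where $g$ is the standard normal density. Let $S(s)$ be multiplication by $\sin(a_s\cdot\xi)$. At position $\xi$, the bath follows the path $u(s)=x\sin(a_s\cdot\xi)$. The paths at $\xi+b_t/2$ and $\xi-b_t/2$ differ by

$$
2x\kappa\,k(t-s)\,c(s),\qquad c(s)=\cos(a_s\cdot\xi).
$$

Let $S'(t)$ be the Hermitian part of a unitary that translates by $b_t$ and multiplies by a position-dependent phase, chosen to cancel the phase of Eq. (20). We bound the modulus of the integral in Eq. (20) from below by its imaginary part. Since $\sqrt{g(\xi+b_t/2)g(\xi-b_t/2)}\ge0.9\,g(\xi)$, Eqs. (20) and (21) give

$$
\sigma(x)\ge1.8\,\kappa x^2\;\mathbb E_\xi\int_0^Te^{-2\kappa^2x^2v_t}\,|r_t|\,dt. \tag{25}
$$

The infinite-dimensional system is admissible here as a limit. Indeed, $\operatorname{Tr}_B[B(t)|\Psi(t)\rangle\langle\Psi(t)|]$ is continuous in trace norm, so $S'$ can be frozen on a fine grid. Both operators can then be compressed to a large finite-dimensional subspace containing the initial vector. By dominated convergence in the Dyson series, the integral changes by an arbitrarily small amount.

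*Step 3: the signal survives decoherence.* The mean $\mathbb E_\xi\,c(s)=e^{-|a_s|^2/2}$ is independent of $s$ and exceeds $0.9$. Equation (22) thus gives $\mathbb E_\xi\int_0^Tr_t\,dt\ge0.22\,\lambda T$. For every $\xi$, the inequality $(1-e^{-y})^2\le y$, the Cauchy–Schwarz inequality, and Eq. (24) give

$$
\int_0^T\big(1-e^{-2\kappa^2x^2v_t}\big)|r_t|\,dt\le\sqrt{2\kappa^2x^2\Delta}\;\lambda T\le0.08\,\lambda T .
$$

The expectation in Eq. (25) is therefore at least $0.14\,\lambda T$. ∎

### 4.3 From Sensitivity to Queries

We finish with the polynomial method [22]. Any step function $S(t)$ fits Eq. (2): take $S=\sum_j|j\rangle\langle j|\otimes S_j$, and let known pulses advance the clock register $j$.

Our hard instances depend on scalars $z=\cos\vartheta_1$ and $y=\cos\vartheta_2$, each supplied by a one-qubit rotation. Their block encodings have entries that are trigonometric polynomials of bounded degree. An output expectation of a $Q$-query circuit is then a trigonometric polynomial of degree $O(Q)$. Averaging over the signs of the angles gives an ordinary polynomial $p(z,y)$ of degree at most $d$ in each variable, with $d\lesssim Q$.

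We always start a designated qubit in $|+\rangle$ and consider its coherence $\varphi$, the final expectation of $2|0\rangle\langle1|$. A correct simulation satisfies $|p-\varphi|\le2\varepsilon$ on $[-1,1]^2$.

#### 4.3.1 Fixed Precision

Let $1\le x^2\le\max\{1,c_1\Lambda/D\}$, where $c_1$ is a small universal constant. We construct an instance whose coherence $\varphi(z,y)$ is entire in $z$, has modulus at most one for real $z$, and satisfies

$$
\ln|\varphi(z,y)|\lesssim(\Lambda+D)|z|^2\quad(|z|\ge1), \tag{26}
$$

$$
|\partial_y\varphi(x,0)|\gtrsim x^2\Lambda,\qquad |\partial_y^2\varphi(x,y)|\lesssim(x^2\Lambda)^2\quad(|y|\le\tfrac12). \tag{27}
$$

By Lemma 5, one of $\alpha T$, $\|\chi\|_\triangle$, and $\lambda T$ is $\gtrsim\Lambda$. In the first case, take $S=0$ and $A=z^2y\,|1\rangle\langle1|$. Then $\varphi=e^{-i\alpha Tz^2y}$ has all the required properties.

In the other two cases, Lemma 6 and Eq. (19) give $\sigma(x/2)\gtrsim x^2\Lambda$. Choose $S(t)$ and $S'(t)$ that attain this bound, set $A=0$, and use the coupling

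$$
\frac z2\Big(I\otimes S(t)+y\,|1\rangle\langle1|\otimes S'(t)\Big).
$$

Now $\varphi$ is the overlap of the unperturbed and perturbed joint states. Equation (26) follows from Eq. (10) in the limit $n\to\infty$, and Duhamel's formula gives the first bound in Eq. (27).

For the second bound, note that $\varphi(x,y)$ is the coherence at $z=1$ for the bath $x^2C$. Apply Theorem 1(a) and Eq. (5) to that bath. For every integer $j\ge1$, they give a polynomial $p_j(y)$ of degree $O(jx^2\Lambda)$ within $2e^{-j}$ of $\varphi(x,y)$ on $[-1,1]$. Bernstein's inequality, applied twice to each term of $p_1+\sum_j(p_{j+1}-p_j)$, proves the bound.

By Eq. (27), $\varphi(x,y)$ changes by at least a universal constant $4c_2$ between $y=0$ and some $y\le1/2$ of order $1/(x^2\Lambda)$. One more use of Bernstein's inequality gives

$$
\sup_{|y|\le1}|p(x,y)-\varphi(x,y)|\le c_2\quad\Longrightarrow\quad d\gtrsim x^2\Lambda. \tag{28}
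$$

Taking $x=1$ and $\varepsilon_0\le c_2/2$ proves

$$
Q\gtrsim\Lambda. \tag{29}
$$

#### 4.3.2 Pure Dephasing

Suppose $D>0$, and choose a step function $u$ for which the integral in Eq. (4) equals $D/2$. By Eq. (21), the qubit coupling $z\,u(t)\sigma_z$ gives the coherence $e^{-Dz^2}$, since both branches acquire the same phase. The approximate degree of this function is known for $D\ge1$ [23]. We give a short argument that covers all $D>0$.

With $z=\sin(\vartheta/2)$, the coherence equals $\mathbb E\,e^{i\vartheta Y}$, where $Y$ is the difference of two independent Poisson variables of mean $D/4$. The even part of $p$ is a trigonometric polynomial in $\vartheta$ of degree at most $d$, and we may take $d\ge1$ by Eq. (29). The de la Vallée Poussin mean reproduces this polynomial, removes all frequencies from $2d$ upward, has multipliers in $[0,1]$, and has norm at most three. Evaluating it at $\vartheta=0$ gives $\Pr(|Y|\ge2d)\le8\varepsilon$.

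On the other hand, for integers $k\ge1$,

$$
-\ln\Pr(Y\ge k)\lesssim1+k\ln(1+k/D).
$$

For $k\ge D$, this follows from $\Pr(Y=k)\ge e^{-D/2}(D/4)^k/k!$. For $k<D$, split $Y$ into $j=\lceil k^2/D\rceil$ independent Poisson differences of equal variance. Since $D/j\ge1/2$, each exceeds $\sqrt{D/j}\ge k/j$ with at least a constant probability.

For small $\varepsilon_0$ we conclude that $d\ln(1+d/D)\gtrsim\ell$, and hence

$$
Q\gtrsim\frac{\ell}{\ln(1+\sqrt{\ell/D})}. \tag{30}
$$

#### 4.3.3 High Precision

*Proof of Theorem 1(b).* If $D\ge\Lambda$, Eqs. (29) and (30) already give $Q\gtrsim q_*$. Assume $D<\Lambda$ and put $\rho=\ell/\Lambda$. If $\rho$ is at most a universal constant, Eq. (29) suffices. For large $\rho$ we must show that $Q\gtrsim\ell/\ln\rho$. If $\rho\ge\Lambda/D$, then $\ell/D\le\rho^2$, and Eq. (30) gives this bound.

In the remaining case, take $x^2=c_3\rho/\ln\rho$ with $c_3$ small. For large $\rho$, this lies in the range allowed in Section 4.3.1. We show that $p$ remains accurate at $z=x$.

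Write Eq. (26) as $|\varphi|\le e^{M|z|^2}$ with $M\asymp\Lambda$. By Cauchy's estimate, the $k$th Taylor coefficient in $z$ is at most $(2eM/k)^{k/2}$ for $k\ge2M$. Let $k_0=\lceil c_4Mx^2\rceil$ with $c_4\ge32e$. The coefficients beyond $k_0$ are then at most $(4x)^{-k}$. The Taylor polynomial of degree $k_0$ therefore has error at most $(4x)^{-k_0}$ on $[-1,1]$, and at most $4^{-k_0}$ at $z=x$.

If $d>k_0$, then $d\gtrsim x^2\Lambda$ immediately. Otherwise, for each $y$, the difference between $p$ and the Taylor polynomial has degree at most $k_0$ in $z$. Its value at $x$ is at most $(2x)^{k_0}$ times its maximum on $[-1,1]$. Hence

$$
|p(x,y)-\varphi(x,y)|\le2\varepsilon\,(2x)^{k_0}+2^{1-k_0}.
$$

Choose $c_4$ so that the last term is at most $c_2/2$. Then choose $c_3$ so that $k_0\ln(2x)\le\ell/2$, which makes the first term at most $2\sqrt\varepsilon\le c_2/2$ for small $\varepsilon_0$. Equation (28) now gives $d\gtrsim x^2\Lambda\asymp\ell/\ln\rho$. ∎

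## 5 Applications

In this section, we evaluate Theorem 1 for several standard environments. A thermal bath with spectral density $J$ and inverse temperature $\beta$ has

$$
C(\tau)=\int_0^\infty J(\omega)\big[\coth(\beta\omega/2)\cos\omega\tau-i\sin\omega\tau\big]d\omega .
$$

In statements about large $T$, the bath parameters and $\alpha$ are fixed, and constants may depend on them.

The first application is a bath with short memory. Let

$$
\Gamma=\sup_\omega\Big|\int_0^\infty C(\tau)e^{i\omega\tau-\tau/T}d\tau\Big|\le\int_0^\infty|C(\tau)|\,d\tau .
$$

Taking $N=0$ and using Plancherel's theorem gives $\Lambda\le(\alpha+e\Gamma)T$ and $D\le2e\Gamma T$. The exact non-Markovian dynamics can therefore be simulated within the Lindblad bound of Eq. (1), with normalized time $\max\{1,(\alpha+\Gamma)T\}$. There is no additional dependence on the memory time, the frequency cutoff, or the number of bath modes.

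This upper bound extends to exciton models with one independent bath per site. One interleaves the coupling factors in Eq. (7), and Section 3 applies unchanged with the contributions to $\Lambda$ and $D$ summed over the baths.

A second application is the family $J(\omega)\propto\omega^se^{-\omega/\omega_c}$, with $0<s\le1$, at positive temperature. As in the classical method of Hartmann and Strunz [24], let $N$ be the thermal part of $C$. The remainder is proportional to $(1+i\omega_c\tau)^{-1-s}$ and is integrable, so $\Lambda\lesssim T$. Constant test functions in $\|\chi\|_\triangle$ give $\Lambda\gtrsim T$. The noise spectrum behaves as $|\omega|^{s-1}$ near zero, so $D\asymp T^{2-s}$. For large $T$ and $\ell\le T$,

$$
Q\asymp T+T^{1-s/2}\sqrt{\ln(1/\varepsilon)} .
$$

The cost at fixed error is thus linear in time, although for $s<1$ the integrated memory $T\int_0^T|C|$ grows as $T^{2-s}$.

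A third application is an undamped vibration with frequency $\omega_0\ge1/T$, coupling $g_0\gg1/T$, and mean occupation $\bar n$. Here $C(\tau)=g_0^2\,(e^{-i\omega_0\tau}+2\bar n\cos\omega_0\tau)$. Taking $N$ to be the second term bounds $\Lambda$ from above. Resonant test functions give $\|\chi\|_\triangle\asymp g_0^2T^2$ and $D\asymp(\bar n+1)g_0^2T^2$, and Eq. (5) then bounds $\Lambda$ from below. At fixed error,

$$
Q\asymp\alpha T+g_0^2T^2+g_0T\sqrt{\bar n}.
$$

In this access model, the quadratic time dependence that arises from truncating the boson number [15] cannot be removed.

Finally, consider a zero-temperature band $0<\omega_1\le\omega\le\omega_2$. A flat spectral density has $|C(\tau)|\lesssim1/\tau$, while the one-dimensional lattice density $J\propto[(\omega-\omega_1)(\omega_2-\omega)]^{-1/2}$ has $|C(\tau)|\lesssim\tau^{-1/2}$. Taking $N=0$ gives upper bounds on $\Lambda$. Plane waves at frequency $\omega_1$ remove the oscillation of the corresponding tail of $\chi$ and give matching lower bounds. At fixed error,

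$$
Q\asymp T\ln T\quad\text{(flat band)},\qquad Q\asymp T^{3/2}\quad\text{(one-dimensional band)}.
$$

Classical noise with the same $R$ costs only $O(T)$, as the choice $N=R$ shows. The superlinear cost is therefore due to the response of the bath to the system.

## 6 Conclusions and Outlook

The query complexity of an open system in a stationary Gaussian bath is determined, up to universal constants, by the two numbers $\Lambda$ and $D$. The algorithm of Section 3 follows from a sequential dilation of the influence functional and a coherent removal of rare fluctuations. The lower bound of Section 4 constructs a hard driven system for each given bath. The examples of Section 5 show that slow thermal noise can be inexpensive, whereas a sharp spectral response makes superlinear cost unavoidable.

Three limitations remain. First, the general circuit synthesis used in Section 3.3 can require exponentially many non-oracle gates, and we have not obtained a gate-efficient version of the kind now known for Lindblad dynamics [5]. Second, the lower bound is a worst case over systems and known drives, so a particular undriven molecule may be easier to simulate. Third, the upper bound covers nonstationary baths, but we have proved its optimality only for stationary ones. Resolving these points, and treating fermionic reservoirs, are natural next steps.
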